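\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

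\begin{document}

\title[Localized index via the wave equation]{Localized Index and
$L^2$-Lefschetz Formula for Orbifolds via the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^2$-Lefschetz fixed point formula of B.-L.~Wang
and H.~Wang, which computes the localized indices of a Dirac operator on an
orbifold with a proper, co-compact and isometric action of a discrete group.
Each localized index is shown to equal, for small times, a finite sum of wave
supertraces on spheres with finite group actions. The formula then follows from
the classical local equivariant index theorem on these spheres. The proof uses
no heat kernel on the orbifold and no bound on the growth of the group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a finite group $G$ act by orientation preserving isometries on a closed even
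dimensional manifold $X$, and let $D$ be the Dirac operator of an equivariant
Dirac bundle $\cE$. The Lefschetz formula of Atiyah, Segal and Singer \cite{AS}
expresses the character of the index of $D$ through fixed point data:
\begin{equation}\label{eq:ASS}
\Tr(g|_{\ker D_+})-\Tr(g|_{\ker D_-})=\int_{X^g}\hat A_g(X)\ch^{\cS}_g(\cE).
\end{equation}
After division by the order of the centralizer $Z_G(g)$, this number is the
contribution of the conjugacy class $(g)$ to Kawasaki's formula \cite{K} for the
index on the orbifold $G\backslash X$.

Now let $G$ be any discrete group, acting properly, co-compactly and
isometrically on a complete even dimensional orbifold $\X$. The left hand side
of \eqref{eq:ASS} need not exist. However, $D$ has a higher index
$\mu_{\cS(G)}[D]$ in the $K$-theory of an unconditional completion $\cS(G)$ of
$\C G$, for example $\ell^1(G)$. B.-L.~Wang and H.~Wang \cite{WW} defined the
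\emph{localized index} $\ind_{(g)}(D)$ by applying to this class the trace
$\tau^{(g)}$ which adds up the coefficients over $(g)$. Their main theorem
\cite[Theorem~5.11]{WW} is the formula
\begin{equation}\label{eq:WW}
\ind_{(g)}(D)=\int^{orb}_{(G\backslash\X)_{(g)}}
\hat A_{(g)}(\X)\ch^{\cS}_{(g)}(G\backslash\cE),
\end{equation}
where $(G\backslash\X)_{(g)}$ is the part of the inertia orbifold of
$G\backslash\X$ lying over $(g)$.

The integrand in \eqref{eq:WW} is supplied by the local version of
\eqref{eq:ASS}. This classical theorem is quoted in \cite{WW}, and we quote it
too, for closed manifolds only. The work lies in reaching it from the higher
index, and \cite{WW} singles out two difficulties.
\begin{enumerate}
\item The heat kernel of $\X$ must be summed over an infinite conjugacy class,
and the sum must be exchanged with the limit $t\to0^+$. This rests on Gaussian
bounds and volume comparison for complete orbifolds \cite[Theorem~3.4]{WW}.
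\item The sum must be identified with the trace of the higher index. This rests
on a theory of $(g)$-trace class operators, an orthonormal basis of a Banach
module, and a subalgebra closed under holomorphic functional calculus
\cite[Section~3.3, Lemma~5.6, Proposition~5.9]{WW}.
\end{enumerate}

For manifolds, the heat kernel method has been extended to Lie groups \cite{HW}
and to manifolds with boundary \cite{HWW}, and a topological approach to
delocalized pairings through deformation groupoids is developed in \cite{CWW}.
The work closest to ours is that of Piazza, Posthuma, Song and Tang \cite{PPST}.
They pair the compactly supported index class on a proper $G$-manifold with
delocalized cyclic cocycles of all degrees, and they already use finite
propagation to make the sum over $G$ finite. They construct a family of finite
propagation idempotents, compare its kernels with those of the Connes--Moscovici
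heat idempotent up to $O(t^\infty)$, and take the limit with a Volterra calculus
on the noncompact manifold.

The purpose of this paper is to prove \eqref{eq:WW}, for orbifolds and for the
Banach algebra index, with neither a family of idempotents nor a kernel estimate
on $\X$. We do not treat cocycles of positive degree. There are three steps.

First, we cover $G\backslash\X$ by finitely many charts $(V_j,\Gamma_j)$, with a
partition of unity $\phi_j$. Each finite group $\Gamma_j$ comes with a
homomorphism $\theta$ to $G$, and each $V_j$ embeds in a sphere with a
$\Gamma_j$-invariant Dirac operator $D_j$. For a short time, a wave starting in
$\supp\phi_j$ is the same on $\X$ as on the sphere. This computes the trace of
$f(D)$ exactly when $\hat f$ is supported near $0$
(Proposition~\ref{prop:local}).

Secondly, a Neumann series reduces the trace of the higher index to the trace of
a finite matrix, which gives Calder\'on's formula for it
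(Proposition~\ref{prop:calderon}). This settles the second difficulty.

Thirdly, the two propositions combine into a McKean--Singer formula for the wave
operators (Theorem~\ref{thm:MS}):
\begin{equation}\label{eq:wave}
\ind_{(g)}(D)=\sum_j\frac1{|\Gamma_j|}
\sum_{\gamma\in\Gamma_j,\ \theta(\gamma)\in(g)}
\Tr_s\bigl(\gamma e^{isD_j}\phi_j\bigr),
\end{equation}
as distributions in $s$ near $s=0$. Integrating against a Gaussian which
concentrates at $0$ gives \eqref{eq:WW}. Only finite groups and closed manifolds
occur on the right of \eqref{eq:wave}, so the first difficulty does not arise.

The tools are classical, and our contribution is the route through
\eqref{eq:wave}. Computing an index on a covering from an almost local
parametrix is Atiyah's idea \cite{At}. Functional calculus by the wave equation
comes from \cite{Ch,CGT}; it is used in index theory in \cite{MW,Ro} and on
orbifolds in \cite{Ma}. The reduction to finite matrices follows Mishchenko and
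Fomenko \cite{MF}, and the cancellation in the third step is that of McKean and
Singer \cite{MS}. Maps like the homomorphism $\Phi$ below appear in
\cite{CM,HWW}. The cut-off function adapted to the charts is the one used in
\cite{WW}, but no result of \cite{WW} is assumed.

Section~\ref{sec:review} sets up the charts and states the local index theorem.
The three steps occupy Sections~\ref{sec:operators}, \ref{sec:higher} and
\ref{sec:localized}. Section~\ref{sec:applications} records two consequences.

\section{A Review of Orbifolds and the Local Index Theorem}\label{sec:review}

Throughout, $\X$ is a complete Riemannian orbifold of even dimension $n$, not
necessarily effective or orientable, with a proper, co-compact and isometric
action of a discrete group $G$. By a \textbf{Dirac bundle} we mean a
$\Z/2\Z$-graded Hermitian bundle with an odd skew-adjoint Clifford
multiplication $\cl$ and an even unitary Clifford connection. We fix a
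$G$-equivariant Dirac bundle $\cE$ on $\X$, with Dirac operator $D$, and write
$\pi$ for the representation of $G$ on $\cH=L^2(\X,\cE)$. Grading operators are
denoted by $\sigma$, and $\Tr_s(A)=\Tr(\sigma A)$.

\subsection{Orbifold charts for a discrete group action}

As in the definition of the higher index in \cite[Section~4.1]{WW}, we present
$\X$ by a proper \'etale groupoid $\cG\rightrightarrows\cG_0$ on which $G$ acts.
The quotient $G\backslash\X$ is presented by $\cG\rtimes G$. Its arrows from $y$
to $z$ are the pairs $(g,\alpha)$, where $g\in G$ and $\alpha:gy\to z$ is an
arrow of $\cG$. This groupoid is \'etale, and it is proper because the action
is. The label $\theta(g,\alpha)=g$ is a locally constant homomorphism
$\theta:\cG\rtimes G\to G$ with kernel $\cG$.

\begin{lemma}\label{lem:chart}
Let $\Gamma$ be the finite isotropy group of $x\in\cG_0$ in $\cG\rtimes G$, and
let $H=\ker(\theta|_\Gamma)$. Every sufficiently small geodesic ball $V$ about
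$x$ has the following properties.
\begin{enumerate}
\item $(V,\Gamma)$ is a chart of $G\backslash\X$, and $(V,H)$ is a chart for an
open subset $U$ of $\X$. If $g\notin\theta(\Gamma)$, then $gU\cap U=\emptyset$.
If $g=\theta(\gamma)$ with $\gamma\in\Gamma$, then $gU=U$, and $\pi(g)$ acts on
$L^2(U,\cE)=L^2(V,\cE)^H$ as $\gamma$.
\item $V$, with its metric and Dirac bundle, embeds equivariantly as an open
subset of a sphere $M\cong S^n$ carrying a $\Gamma$-invariant metric and a
$\Gamma$-equivariant Dirac bundle $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a small ball, a proper \'etale groupoid restricts to the action groupoid
of the isotropy group \cite[Proposition~1.44]{ALR}. Thus the arrows of
$\cG\rtimes G$ between points of $V$ are the arrows $y\to\gamma y$ with
$\gamma\in\Gamma$. Since $V$ is connected, such an arrow has label
$\theta(\gamma)$. The arrows with trivial label give the chart $(V,H)$, and
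those with label $g$ describe the action of $g$ on $U\cap g^{-1}U$.

(2) Let $M$ be the unit sphere in $T_x\cG_0\oplus\R$, let $o=(0,1)$, and let
$E=M\times\cE_x$ with the diagonal action of $\Gamma$. Extend Clifford
multiplication on $\cE_x$ by $\cl(v,\lambda)=\cl(v)+i\lambda\sigma$. At $y\in M$
let a tangent vector $w\perp y$ act by $\cl(w)$, and take $-i\cl(y)$ as the
grading. This makes $E$ an equivariant graded Clifford module with $E_o=\cE_x$.

Identify neighbourhoods of $x$ and $o$ by the exponential maps. Using an
invariant bump function, change the metric of $M$ so that it is the given one
near $o$. Compose $\cl$ with the positive isometry of $TM$ from the new metric
to the old, which is the identity at $o$, and choose an invariant Clifford
connection on $E$. Near $o$, radial parallel transport extends $\cE_x=E_o$ to an
equivariant unitary isomorphism $\cE\cong E$ of graded Clifford modules. With a
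second invariant bump function, glue the connection of $\cE$ into that of $E$.
Finally, shrink $V$.
\end{proof}

Finitely many of these charts cover the compact orbifold $G\backslash\X$. Denote
their data by $V_j,\Gamma_j,H_j,U_j,M_j,E_j$, put $G_j=\theta(\Gamma_j)$, and
let $D_j$ be the Dirac operator on $M_j$. Fix a smooth partition of unity on
$G\backslash\X$ subordinate to this cover, given by $\Gamma_j$-invariant
functions $\phi_j\in C_c^\infty(V_j)$. We also regard $\phi_j$ as a function on
$U_j$, and we extend it by zero to $M_j$ and to $\X$.

\subsection{Local index densities and twisted sectors}

The following classical result is the only index theorem that we use.

\begin{theorem}[{\cite[Theorems~6.11 and 6.16]{BGV}; see also \cite{PW}}]
\label{thm:BGV}
Let $D_M$ be the Dirac operator of a Dirac bundle $E$ on a closed oriented even
dimensional Riemannian manifold $M$. Let $\gamma$ be an orientation preserving
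automorphism of these data, of finite order. For every $\phi\in C^\infty(M)$,
\begin{equation}\label{eq:BGV}
\lim_{t\to0^+}\Tr_s\bigl(\gamma e^{-tD_M^2}\phi\bigr)
=\int_{M^\gamma}\phi\,\omega_\gamma,
\end{equation}
where $\omega_\gamma$ is the density on $M^\gamma$ given by the top degree part
of
\[
\hat A_\gamma(M)\ch^{\cS}_\gamma(E)=
\frac{\hat A(M^\gamma)\ch^{\cS}_\gamma(E)}
{\det\bigl(1-\gamma e^{R^{\cN}/2\pi i}\bigr)^{1/2}}.
\]
\end{theorem}

Here $R^{\cN}$ is the curvature of the normal bundle of $M^\gamma$, and
$\ch^{\cS}_\gamma$ is the localized relative Chern character. Signs are as in
\cite[Section~6.4]{BGV}, with the powers of $2\pi$ and $i$ absorbed into the
forms. The density $\omega_\gamma$ is determined locally and does not depend on
the orientation.

If $\gamma$ reverses the orientation, then $M^\gamma$ has odd dimension and we
put $\omega_\gamma=0$. Formula \eqref{eq:BGV} remains true. Indeed, the Clifford
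volume element is invertible, commutes with $\sigma$, $D_M^2$ and $\phi$, and
anticommutes with $\gamma$, so the supertrace vanishes for all $t$.

The inertia orbifold of $G\backslash\X$ has the charts
$(V_j^\gamma,Z_{\Gamma_j}(\gamma))$, one for each conjugacy class in $\Gamma_j$.
The conjugacy class of $\theta(\gamma)$ in $G$ is a locally constant function on
it.

\begin{definition}[\bf $(g)$-twisted sector]
The \textbf{$(g)$-twisted sector} $(G\backslash\X)_{(g)}$ is the part of the
inertia orbifold on which $\theta(\gamma)\in(g)$. The integrand
$\hat A_{(g)}(\X)\ch^{\cS}_{(g)}(G\backslash\cE)$ is given in its charts by
$\omega_\gamma$.
\end{definition}

The conjugacy class of $\gamma$ has $|\Gamma_j|/|Z_{\Gamma_j}(\gamma)|$
elements, so the definition of the orbifold integral reads
\begin{equation}\label{eq:integral}
\int^{orb}_{(G\backslash\X)_{(g)}}\hat A_{(g)}(\X)\ch^{\cS}_{(g)}(G\backslash\cE)
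=\sum_j\frac1{|\Gamma_j|}
\sum_{\substack{\gamma\in\Gamma_j\\ \theta(\gamma)\in(g)}}
\int_{V_j^\gamma}\phi_j\,\omega_\gamma .
\end{equation}

\begin{remark}
In \cite{WW} the group $\Gamma_j$ is written as $G_j\times H_j$, with $\theta$
the first projection. The definition above is then the one given there. We do
not need the extension $H_j\to\Gamma_j\to G_j$ to split.
\end{remark}

\section{Invariant Operators and Their Traces}\label{sec:operators}

In this section we turn invariant operators into finite sums over $G$ with
operator coefficients, and we compute their traces on the spheres $M_j$.

\subsection{Completions, traces and the cut-off function}

Let $\cS(G)$ be an \textbf{unconditional completion} of $\C G$ \cite{La}, that
is, a Banach algebra completion in which $\|\sum a_gg\|\le\|\sum b_gg\|$
whenever $|a_g|\le|b_g|$ for all $g$. Let $\tau$ be any continuous trace on
$\cS(G)$.

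For a Banach space $Y$, let $\cS(G,Y)$ be the completion of the finite sums
$\sum y_g\,g$, with $y_g\in Y$, in the norm
$\bigl\|\sum\|y_g\|\,g\bigr\|_{\cS(G)}$. By unconditionality, a bounded bilinear
map of Banach spaces induces a bounded convolution product on these completions.
Write $\cL$ and $\cL^1$ for bounded and trace class operators. Then
\[
\cB=\cS(G,\cL(\cH)),\qquad \cJ=\cS(G,\cL^1(\cH))
\]
are a Banach algebra and a Banach ideal in it. On $\cJ$ we have the continuous
functionals
\[
\Tr^\tau\Bigl(\sum A_g\,g\Bigr)=\tau\Bigl(\sum\Tr(A_g)\,g\Bigr),\qquad
\Tr_s^\tau(A)=\Tr^\tau(\sigma A).
\]
If $A\in\cJ$ and $A'\in\cB$, then
\begin{equation}\label{eq:cyclic}
\Tr^\tau(AA')=\Tr^\tau(A'A).
\end{equation}
This is clear for monomials and follows in general by continuity. The same holds
for operators between two different Hilbert spaces.

Define
\[
c=\sum_j\frac{\phi_j}{|G_j|}\in C_c^\infty(\X),\qquad \psi=c^{1/2}.
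\]
By Lemma~\ref{lem:chart}(1), the $G$-translates of $\phi_j/|G_j|$ add up to the
lift of the $j$th member of the partition of unity. Hence $c$ is a
\textbf{cut-off function}: $\sum_g\pi(g)c\,\pi(g)^{-1}=1$, with strong
convergence. Let $\cA$ be the space of $G$-invariant $T\in\cL(\cH)$ for which
the sum
\[
\Phi(T)=\sum_{g\in G}\bigl(\psi\,\pi(g)T\psi\bigr)\,g
\]
has only finitely many nonzero terms. By properness, $1\in\cA$.

\begin{lemma}\label{lem:Phi}
$\cA$ is an algebra, and $\Phi:\cA\to\cB$ is a homomorphism.
\end{lemma}

\begin{proof}
For $S,T\in\cA$, the coefficient of $k$ in $\Phi(S)\Phi(T)$ is
\begin{align*}
\sum_g\psi\,\pi(g)S\,c\,\pi(g^{-1}k)T\psi
&=\psi S\Bigl(\sum_g\pi(g)c\,\pi(g)^{-1}\Bigr)\pi(k)T\psi\\
&=\psi\,\pi(k)ST\psi.\qedhere
\end{align*}
\end{proof}

\subsection{Calculation of the trace for band-limited functions}

Since $\X$ is complete, $D$ is essentially self-adjoint, by the same cut-off
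argument as for manifolds \cite[Section~10.2]{HR}. On the closed manifold $M_j$
we use two standard facts \cite{Ro}: the operator $e^{isD_j}$ enlarges supports
by at most $|s|$, and $(1+D_j^2)^{-n}$ is of trace class. By the second fact,
$\|f(D_j)\|_{\cL^1}\le C\sup_x(1+x^2)^n|f(x)|$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(f)=\sum_j\frac1{|\Gamma_j|}\sum_{\gamma\in\Gamma_j}
\tau(\theta(\gamma))\Tr_s\bigl(\gamma f(D_j)\phi_j\bigr)
\end{equation}
is a continuous functional on the Schwartz space of $\R$.

Fix $\epsilon>0$ such that, for each $j$, the closed $2\epsilon$-neighbourhood
of $\supp\phi_j$ in $M_j$ lies in $V_j$. Call a bounded smooth function $f$ on
$\R$ \textbf{band-limited} if its distributional Fourier transform $\hat f$ has
support in $(-\epsilon,\epsilon)$.

\begin{proposition}\label{prop:local}
If $f$ is band-limited, then $f(D)\in\cA$. If $f$ is also a Schwartz function,
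then $\Phi(f(D))\in\cJ$ and $\Tr_s^\tau\Phi(f(D))=\Lambda(f)$.
\end{proposition}

\begin{proof}
We view $\cH_j=L^2(U_j,\cE)=L^2(V_j,\cE)^{H_j}$ as a closed subspace both of
$\cH$ and of $L^2(M_j,E_j)$; the two norms are proportional. Let $u\in\cH_j$ be
smooth and supported within distance $\epsilon$ of $\supp\phi_j$. For
$|s|\le\epsilon$, the section $u_s=e^{isD_j}u$ is smooth, $H_j$-invariant and
supported in a fixed compact subset of $V_j$. It is therefore a compactly
supported solution of $\partial_su_s=iDu_s$ on $\X$. So $e^{-isD}u_s$ has
derivative zero, and $u_s=e^{isD}u$. By density and Fourier inversion,
\begin{equation}\label{eq:transplant}
f(D)u=f(D_j)u\qquad\text{for all $u\in\cH_j$ supported in $\supp\phi_j$}
\end{equation}
when $f$ is a band-limited Schwartz function, and these sections are supported
in a fixed compact subset of $U_j$. Both statements extend to every band-limited
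$f$. Indeed, if $\hat b\in C_c^\infty(\R)$ and $b(0)=1$, then $f(x)b(\delta x)$
is a band-limited Schwartz function for small $\delta>0$, and it tends to $f$
boundedly and pointwise as $\delta\to0$.

We have $\psi=\sum_j\psi_j$, where $\psi_j=\phi_j/(|G_j|\psi)$, extended by
zero, is bounded and supported in $\supp\phi_j$. By \eqref{eq:transplant}, the
sections in the range of $f(D)\psi$ are supported in a fixed compact set. Since
the action is proper, $f(D)\in\cA$. If $f$ is Schwartz, \eqref{eq:transplant}
also shows that $f(D)\psi$ is of trace class. Thus $\Phi(f(D))\in\cJ$, and since
$\psi^2=c$,
\[
\Tr_s^\tau\Phi(f(D))=\sum_{g\in G}\tau(g)\sum_j\frac1{|G_j|}
\Tr_s\bigl(\pi(g)f(D)\phi_j\bigr).
\]

The operator $f(D)\phi_j$ preserves $\cH_j$ and vanishes on its orthogonal
complement. If $g\notin G_j$, then $\pi(g)\cH_j\perp\cH_j$ by
Lemma~\ref{lem:chart}(1), so the corresponding supertrace is zero. If
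$g\in G_j$, then
\[
\Tr_s\bigl(\pi(g)f(D)\phi_j\bigr)=\Tr_s\Bigl(\frac1{|H_j|}
\sum_{\gamma\in\Gamma_j,\ \theta(\gamma)=g}\gamma f(D_j)\phi_j\Bigr).
\]
To see this, note that the two operators agree on $\cH_j$, by
Lemma~\ref{lem:chart}(1) and \eqref{eq:transplant}. The one on the right
vanishes on the orthogonal complement of $\cH_j$ in $L^2(M_j,E_j)$, because it
factors through restriction to $V_j$ and averaging over $H_j$. As
$|G_j||H_j|=|\Gamma_j|$, the total is $\Lambda(f)$.
\end{proof}

\section{Higher Index and Calder\'on's Formula}\label{sec:higher}

In this section we recall the definition of the higher index and show how to
compute its trace.

\subsection{The Banach algebra higher index}

A cycle for Lafforgue's group $KK^{ban}(\C,\cS(G))$ consists of a graded right
Banach $\cS(G)$-module, paired with a left module, and an odd operator $T$ with
$1-T^2$ compact. Here compact means a norm limit of sums of rank one operators.
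We need only the following basic facts \cite[Section~1.2]{La}.
\begin{enumerate}
\item[(K1)] Classes add under direct sums and are unchanged by compact
perturbations of $T$. A cycle with $T^2=1$ has class zero.
\item[(K2)] Sending an idempotent $q\in M_N(\cS(G))$ to the even module
$q\,\cS(G)^N$ with the zero operator defines an isomorphism
$K_0(\cS(G))\cong KK^{ban}(\C,\cS(G))$.
\end{enumerate}
We identify the two groups by (K2). The trace $\tau$ induces a homomorphism
$\tau_*:K_0(\cS(G))\to\C$, given by $\tau_*[q]=\Tr^\tau(q)$.

Our modules will be summands of $\cS(G,\cH)$, paired with $\cS(G,\cH^*)$. The
algebra $\cB$ acts on this pair by convolution. Finite sums with compact
coefficients act as compact operators, and so do the elements of $\cJ$, since
both are limits of finite sums with finite rank coefficients.

Let $F=D(1+D^2)^{-1/2}$. For $a\in C_c(\X)$ and $h\in C_0(\R)$,
\begin{equation}\label{eq:Khom}
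a\,h(D)\quad\text{and}\quad[F,a]\quad\text{are compact operators on }\cH.
\end{equation}
These are the usual properties which make $D$ define a $K$-homology class $[D]$.
The first follows from the elliptic estimate and the Rellich lemma in a chart.
The second follows from the first by \cite{BJ}, as $[D,a]$ is bounded for smooth
$a$.

The higher index is defined by descending $(\cH,F)$ to $(\cS(G,\cH),F)$ and
compressing by the idempotent of a cut-off function, see \cite{La} and
\cite[Definition~4.5]{WW}. On $\cS(G,\cH)$ that idempotent acts as
\[
p=\sum_g\bigl(\psi\,\pi(g)\psi\bigr)\,g=\Phi(1).
\]
Cut-off functions form a convex set, so the class is the same for all of them,
and we may use ours.

\begin{definition}[\bf Higher index]
The \textbf{higher index} $\mu_{\cS(G)}[D]\in K_0(\cS(G))$ is the class of the
cycle $(p\,\cS(G,\cH),\,pFp)$.
\end{definition}

\subsection{The trace of a cycle}

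\begin{proposition}\label{prop:calderon}
Let $\cH$ be any graded Hilbert space, $p\in\cB$ an even idempotent, and
$T\in p\cB p$ an odd element with $p-T^2\in\cJ$. Then
\begin{equation}\label{eq:calderon}
\tau_*[p\,\cS(G,\cH),T]=\Tr_s^\tau(p-T^2).
\end{equation}
\end{proposition}

\begin{proof}
Write $p=p_++p_-$ according to the grading, and $T=u+v$ with $u=p_-Tp_+$ and
$v=p_+Tp_-$. The right hand side of \eqref{eq:calderon} is
\[
\Tr^\tau(p_+-vu)-\Tr^\tau(p_--uv).
\]
Let $\cF$ be the set of products $ab$ with $a\in\cS(G,\cL(\C^N,\cH))$ and
$b\in\cS(G,\cL(\cH,\C^N))$, for some $N$. It is an ideal of $\cB$, and it is a
dense subspace of $\cJ$.

\emph{We may assume that $p-T^2\in\cF$.} Choose $r\in p_+\cJ p_+$ with
$\|r\|_{\cJ}<1$ and $vu\equiv p_+-r$ modulo $\cF$. Then
$w=v+\sum_{m\ge1}r^mv$ satisfies $wu\equiv p_+$ and $w-v\in\cJ$. In the same way
we find $w'\in p_+\cB p_-$ with $uw'\equiv p_-$. Then $w\equiv wuw'\equiv w'$,
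so $uw\equiv p_-$ as well. Replacing $v$ by $w$ changes neither side of
\eqref{eq:calderon}, by (K1) and \eqref{eq:cyclic}.

\emph{We may also assume that $uv=p_-$.} Write $p_--uv=ab$ as above, with
$a=p_-a$ and $b=bp_-$. Replace $\cH_+$, $p_+$, $u$ and $v$ by
\[
\cH_+\oplus\C^N,\qquad p_+\oplus1,\qquad
\begin{pmatrix}u&a\end{pmatrix},\qquad\begin{pmatrix}v\\ b\end{pmatrix}.
\]
The new cycle is a compact perturbation of the direct sum of the old one and
$(\cS(G)^N,0)$. So the left hand side increases by $N\tau(1)$. The right hand
side increases by $\Tr^\tau(1-ba)+\Tr^\tau(ab)=N\tau(1)$.

Now $q=p-T^2=p_+-vu$ is an idempotent in $\cF$, and $Tq=qT=0$. On the range of
$p-q$ the square of $T$ is the identity. By (K1), the cycle has the class of the
even module $q\,\cS(G,\cH)$ with the zero operator. Factor $q=a'b'$ through some
$\C^{N'}$, with $a'=qa'$ and $b'=b'q$. Then $b'a'$ is an idempotent in
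$M_{N'}(\cS(G))$, and $a'$, $b'$ are mutually inverse isomorphisms between the
ranges of $b'a'$ and $q$. Hence the left hand side of \eqref{eq:calderon} is
$\Tr^\tau(b'a')=\Tr^\tau(q)$, which is the right hand side.
\end{proof}

\section{Localized Indices}\label{sec:localized}

We now combine the two propositions and derive the fixed point formula.

\subsection{A McKean--Singer formula}

\begin{theorem}\label{thm:MS}
For every band-limited Schwartz function $f$,
\[
\Lambda(f)=f(0)\,\tau_*\bigl(\mu_{\cS(G)}[D]\bigr).
\]
\end{theorem}

\begin{proof}
By linearity it suffices to treat all $f$ with $f(0)=0$ and one $f$ with
$f(0)=1$.

Suppose that $f(0)=0$. Then $\hat f$ has integral zero, so it is the derivative
of a function in $C_c^\infty(-\epsilon,\epsilon)$. That is, $f(x)=xh(x)$ with
$h$ a band-limited Schwartz function. For small $\delta>0$, the functions
$\sin(\delta x)$ and $\sin(\delta x)h(x)$ are band-limited. The element
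$A=\Phi(\sin\delta D)$ is odd, and by Lemma~\ref{lem:Phi} it commutes with
$S=\Phi(h(D))\in\cJ$. So \eqref{eq:cyclic} gives
\[
\Tr^\tau(\sigma AS)=\Tr^\tau(\sigma SA)=\Tr^\tau(A\sigma S)
=-\Tr^\tau(\sigma AS).
\]
By Proposition~\ref{prop:local}, $\Lambda(\sin(\delta x)h)=0$. As $\delta\to0$,
the functions $\delta^{-1}\sin(\delta x)h$ tend to $f$ in the Schwartz space.
Hence $\Lambda(f)=0$.

Next choose a real even Schwartz function $\beta$ with integral $2$ and with
$\supp\hat\beta\subset(-\epsilon/2,\epsilon/2)$, and put $\chi(x)=\int_0^x\beta$.
Then $\chi$ is odd and band-limited, and it tends to $\pm1$ at $\pm\infty$. The
function $f=1-\chi^2$ is a band-limited Schwartz function with $f(0)=1$. Let
$T=\Phi(\chi(D))$. By Lemma~\ref{lem:Phi}, $T=pT=Tp$ and $p-T^2=\Phi(f(D))$.
Moreover,
\[
pFp-T=pFp-pT=\sum_{g,k}\Bigl(\psi\,\pi(g)
\bigl(\psi F\psi-\psi^2\chi(D)\bigr)\pi(k)\psi\Bigr)\,gk .
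\]
This sum is finite, because $p$ and $T$ are finite sums. Its coefficients are
compact by \eqref{eq:Khom}, because
$\psi F\psi-\psi^2\chi(D)=\psi[F,\psi]+\psi^2(F-\chi(D))$. By (K1), the cycle
$(p\,\cS(G,\cH),T)$ represents the higher index. Propositions
\ref{prop:calderon} and \ref{prop:local} give
\[
\tau_*\bigl(\mu_{\cS(G)}[D]\bigr)=\Tr_s^\tau\Phi(f(D))=\Lambda(f).\qedhere
\]
\end{proof}

\subsection{The fixed point formula}

\begin{definition}[{\bf Localized index} \cite{WW}]
Let $\cS(G)$ be an unconditional completion to which the trace
$\tau^{(g)}(\sum a_kk)=\sum_{k\in(g)}a_k$ extends continuously, for example
$\ell^1(G)$. The \textbf{localized $(g)$-index} of $D$ is
\[
\ind_{(g)}(D)=\tau^{(g)}_*\bigl(\mu_{\cS(G)}[D]\bigr).
\]
\end{definition}

For $\tau=\tau^{(g)}$, Theorem~\ref{thm:MS} is the identity \eqref{eq:wave}
tested against $\hat f$.

\begin{theorem}\label{thm:main}
Let a discrete group $G$ act properly, co-compactly and isometrically on a
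complete even dimensional Riemannian orbifold $\X$, and let $D$ be the Dirac
operator of a $G$-equivariant Dirac bundle $\cE$. For every unconditional
completion $\cS(G)$ and every continuous trace $\tau$ on it,
\begin{equation}\label{eq:main}
\tau_*\bigl(\mu_{\cS(G)}[D]\bigr)=\sum_{(g)}\tau(g)
\int^{orb}_{(G\backslash\X)_{(g)}}\hat A_{(g)}(\X)\ch^{\cS}_{(g)}(G\backslash\cE),
\end{equation}
where only finitely many sectors are nonempty. In particular, for every
$g\in G$,
\[
\ind_{(g)}(D)=\int^{orb}_{(G\backslash\X)_{(g)}}
\hat A_{(g)}(\X)\ch^{\cS}_{(g)}(G\backslash\cE).
\]
\end{theorem}

\begin{proof}
Choose $\eta\in C_c^\infty(-\epsilon,\epsilon)$ equal to $1$ near $0$. The
Fourier transform of $e^{-tx^2}$ is $\sqrt{\pi/t}\,e^{-s^2/4t}$. Multiplying it
by $\eta$ and by $1-\eta$, we obtain a decomposition $e^{-tx^2}=f_t+r_t$. Here
$f_t$ is a band-limited Schwartz function, and $r_t\to0$ in the Schwartz space
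as $t\to0^+$. In particular $f_t(0)\to1$ and $\Lambda(r_t)\to0$. By
Theorem~\ref{thm:MS},
\[
\tau_*\bigl(\mu_{\cS(G)}[D]\bigr)=\lim_{t\to0^+}\Lambda(e^{-tx^2}).
\]
Applying \eqref{eq:BGV} to each of the finitely many terms of \eqref{eq:Lambda},
we find that this limit is
\[
\sum_j\frac1{|\Gamma_j|}\sum_{\gamma\in\Gamma_j}\tau(\theta(\gamma))
\int_{V_j^\gamma}\phi_j\,\omega_\gamma .
\]
A trace is constant on conjugacy classes, so by \eqref{eq:integral} this is the
right hand side of \eqref{eq:main}. A sector is empty unless $(g)$ meets one of
the finite groups $G_j$.
\end{proof}

\section{Applications and Further Remarks}\label{sec:applications}

We close by deducing two further statements of \cite{WW} from
Theorem~\ref{thm:main}.

\subsection{The $L^2$-Lefschetz formula for manifolds}

Suppose that $\X$ is a manifold $X$. Then $\Gamma_j=G_j$, and an element of $G$
with a fixed point in $V_j$ lies in $G_j$. So \eqref{eq:integral} equals
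$\sum_{h\in(g)}\int_{X^h}c\,\omega_h$. Let $K$ be a set of representatives for
$G/Z_G(g)$. Writing $h=kgk^{-1}$ with $k\in K$, so that $X^h=kX^g$, we obtain
\[
\ind_{(g)}(D)=\int_{X^g}c^{(g)}\,\omega_g,\qquad
c^{(g)}(y)=\sum_{k\in K}c(ky).
\]
The function $c^{(g)}$ is a cut-off function for the action of $Z_G(g)$ on
$X^g$. This is \cite[Theorem~6.1]{WW}.

\subsection{The index on the quotient orbifold}

Apply Theorem~\ref{thm:main} to the trivial group acting on the compact orbifold
$G\backslash\X$. Then $p=1$, and the higher index is the Fredholm index of the
Dirac operator $D^{G\backslash\cE}$. The only sector is the whole inertia
orbifold, so we recover Kawasaki's formula for Dirac operators \cite{K}. The
inertia orbifold is the disjoint union of the sectors $(G\backslash\X)_{(g)}$,
and therefore
\[
\ind D^{G\backslash\cE}=\sum_{(g)}\ind_{(g)}(D).
\]
This is \cite[Theorem~5.12]{WW}.

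\begin{remark}
The following example checks the conventions. Let a finite group $G$ act
trivially on a closed manifold, and on $\cE$ through a character
$\lambda:G\to U(1)$. Then $c=1/|G|$ and $p=|G|^{-1}\sum_g\lambda(g)\,g$, and
both sides of \eqref{eq:WW} equal $\lambda(g)\ind(D)/|Z_G(g)|$. In particular, a
localized index need not be real.
\end{remark}

\end{document}
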